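\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Example}[theorem]{Example}
\newcommand{\defn}[1]{{\bf #1}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathcal V}
\newcommand{\kk}{\Bbbk}
\DeclareMathOperator{\up}{up}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\SR}{SR}
\DeclareMathOperator{\depth}{depth}

\begin{document}

\title[Vertex decompositions and projected Richardson varieties]{Vertex decompositions and degenerations of projected Richardson varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Knutson, Lam and Speyer proved that the order complex of a Bruhat interval in $W$ projects to a shellable ball in $W/W_P$. For minuscule $G/P$, they showed that the corresponding projected Richardson variety degenerates to the Stanley--Reisner scheme of this ball.

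We prove that these balls are vertex decomposable, for every Coxeter group. Every subword complex is a link in one of them, so this also generalizes a theorem of Knutson and Miller.

We then remove the minuscule hypothesis. For every $G/P$ and every ample line bundle, Chiriv\`i's degeneration takes each projected Richardson variety to the reduced union of toric varieties indexed by its ball, as Knutson, Lam and Speyer expected. A further Gr\"obner degeneration, in a weighted projective space, takes all of these varieties at once to Stanley--Reisner schemes of vertex decomposable balls. No weights are needed for Grassmannians of classical groups. The degenerations respect unions, and give a topological criterion for a union of projected Richardson varieties to be arithmetically Cohen--Macaulay.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}\label{sec:intro}

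Let $G$ be a connected reductive group over an algebraically closed field $\kk$ of any characteristic. Let $B$ and $B^-$ be opposite Borel subgroups, $P\supseteq B$ a parabolic subgroup, and $W\supseteq W_P$ the Weyl groups. For $u\le w$ in $W$ put
\[
X_u=\overline{B^-uB/B},\qquad X^w=\overline{BwB/B},\qquad X_u^w=X_u\cap X^w .
\]
Both $G/B\to G/P$ and $W\to W/W_P$ will be called $\pi$. The image $\Pi_u^w=\pi(X_u^w)$ is a \defn{projected Richardson variety}. Its combinatorial counterpart is the simplicial complex
\[
K_u^w=\pi(\Delta([u,w])),
\]
whose faces are the images of the chains of the Bruhat interval $[u,w]$. This complex makes sense for any Coxeter group $W$ and any standard parabolic subgroup $W_P$.

The main theorem of Knutson, Lam and Speyer \cite{KLS} has four parts. The $\Pi_u^w$ are normal and Cohen--Macaulay, with rational resolutions. They are the compatibly split subvarieties for the standard Frobenius splitting. The complex $K_u^w$ is a shellable ball. Finally, if $G/P$ is minuscule, then $\Pi_u^w$ has a Gr\"obner degeneration to the Stanley--Reisner scheme of $K_u^w$. For other embeddings, they suggested in their introduction that one should use the degeneration of Chiriv\`i \cite{Ch}.

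We strengthen the third part and extend the fourth to all $G/P$. We also allow reducible varieties. If $Z$ is a reduced union of projected Richardson varieties, let $K_Z$ be the union of the $K_u^w$ with $\Pi_u^w\subseteq Z$. Given an ample line bundle $L$ on $G/P$, of highest weight $\lambda$, put
\[
R=\bigoplus_{n\ge0}H^0(G/P,L^{\otimes n}),\qquad \kk[Z]=R/I(Z).
\]

\begin{thm*}
In (1) and (2), $W$ ranges over all Coxeter groups. In (3)--(5), $G/P$ and $L$ are arbitrary, and $Z$ is any nonempty union of projected Richardson varieties.
\begin{enumerate}
\item The ball $K_u^w$ is vertex decomposable.
\item Every subword complex is the link of a face in some $K_u^w$. For a subword complex of a symmetric group, one can use the ball of a positroid variety.
\item Chiriv\`i's degeneration of $G/P$ takes $Z$ to the reduced union of the toric varieties indexed by the faces of $K_Z$.
\item There are homogeneous generators of $R$, a term order, and an iterated stellar subdivision of $\Delta(W/W_P)$, all independent of $Z$, such that the initial ideal of $Z$ is the Stanley--Reisner ideal of the induced subdivision of $K_Z$. For $Z=\Pi_u^w$, this subdivision is a vertex decomposable ball.

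If $\langle\lambda,\beta^\vee\rangle\le2$ for all roots $\beta$, the generators can be taken to be a basis of $H^0(G/P,L)$.
\item The ring $\kk[Z]$ has the same depth as the Stanley--Reisner ring $\SR(K_Z)$. In particular it is Cohen--Macaulay if and only if $K_Z$ is Cohen--Macaulay over $\kk$. Moreover $H^i(Z,\mathcal O_Z)\cong H^i(K_Z;\kk)$ for all $i$.
\end{enumerate}
\end{thm*}

Vertex decomposability, recalled in \S\ref{sec:vd}, is strictly stronger than shellability. It implies the Hirsch bound for the dual graph \cite{PB}, and it implies that the Stanley--Reisner ideal is in the Gorenstein liaison class of a complete intersection \cite{NR}. For $W_P=\{e\}$, part (1) is due to Bj\"orner and Wachs \cite{BW1}, \cite[Theorem 11.6]{BW2}. Their theorem concerns order complexes. It does not apply to a general $K_u^w$, which need be neither flag nor balanced \cite{KLS0}. Since vertex decomposability passes to links, (1) and (2) recover the theorem of Knutson and Miller \cite{KM} that subword complexes are vertex decomposable.

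The complex in (4) cannot be $K_Z$ itself in general: if $\lambda$ is not minuscule, then $h^0(G/P,L)$ exceeds $|W/W_P|$. The condition $\langle\lambda,\beta^\vee\rangle\le2$ holds for every fundamental weight of a classical group, so it covers all orthogonal and symplectic Grassmannians. When it fails, our generators may have degree greater than one, and we do not prove that this can be avoided.

The proof of (3) uses two earlier results, stated in \S\ref{sec:chirivi}. These are the description of Chiriv\`i's degeneration by a quasi-valuation, due to Chiriv\`i, Fang and Littelmann \cite{CFL1,CFL2}, and a dimension formula of Lakshmibai and Littelmann \cite{LL}. The case of Schubert varieties is in \cite{Ch}. Other degenerations of Richardson varieties in $G/B$ to unions of toric varieties are constructed in \cite{MG,Fu}. For positroid varieties, that is, projected Richardson varieties in Grassmannians, the degeneration of \cite{KLS} is made explicit in \cite{AGH}, and a degeneration to unions of toric varieties is studied in \cite{CEH}.

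\section{Increasing chains and minimal lifts}\label{sec:lifts}

In \S\S\ref{sec:lifts}--\ref{sec:subword}, $W$ is any Coxeter group. Let $W^P$ be the set of minimal coset representatives. We use the standard properties of Bruhat order from \cite[Chapter 2]{BB}. In particular $\pi$ preserves order, and so do the maps $x\mapsto\min(x,xs)$ and $x\mapsto\max(x,xs)$ for a simple reflection $s$.

\begin{lemma}\label{L:reduce}
Let $u\le w$, and let $s\in W_P$ be simple with $ws<w$. Put $u'=\min(u,us)$. Then $K_u^w=K_{u'}^{ws}$. If $W$ is the Weyl group of $G$, then also $\Pi_u^w=\Pi_{u'}^{ws}$.
\end{lemma}

\begin{proof}
The map $x\mapsto\min(x,xs)$ sends $[u,w]$ into $[u',ws]$. In the other direction we have the inclusion if $u'=u$, and the map $x\mapsto\max(x,xs)$ if $u'=us$. All these maps preserve order and commute with $\pi$, which proves the first claim.

Let $\pi_s$ be the $\mathbb P^1$-fibration of $G/B$ associated with $s$. Both $X^w$ and $X_{u'}$ are unions of its fibers. Also $\pi_s(X^w)=\pi_s(X^{ws})$ and $\pi_s(X_u)=\pi_s(X_{u'})$. So $X_u^w$ and $X_{u'}^{ws}$ both have image $\pi_s(X_u)\cap\pi_s(X^w)$, and $\pi$ factors through $\pi_s$.
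\end{proof}

Thus we may always assume that $w\in W^P$.

Label a cover $x\lessdot y$ by the reflection $x^{-1}y$. We need the following theorem of Dyer, which also underlies the shelling in \cite[\S6]{KLS}.

\begin{prop}[{\cite[Propositions 2.3 and 4.3]{Dy}}]\label{P:dyer}
There is a total order $\prec$ on the reflections of $W$, with those of $W_P$ coming last, that has the following property. For all $x\le y$, exactly one saturated chain from $x$ to $y$ has increasing labels. Its label sequence is lexicographically first among those of all saturated chains from $x$ to $y$.
\end{prop}

Fix such an order, and call this chain the \defn{increasing chain} from $x$ to $y$. The first assertion of the next lemma is due to Deodhar \cite{De}; see also \cite[Proposition 2.1]{KLS}.

\begin{lemma}\label{L:lift}
Let $x\in W$, and let $M\ge\pi(x)$ be a coset. The set $\{y\in M: y\ge x\}$ has a least element $\up(x,M)$. It is the only $y$ in this set for which the increasing chain from $x$ to $y$ has no label in $W_P$.
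\end{lemma}

\begin{proof}
The set is nonempty by the subword property. For $y$ in it, the increasing chain from $x$ to $y$ first uses labels outside $W_P$, reaching some $z(y)\in M$, and then uses labels in $W_P$.

Suppose $y\le y'\in M$. The interval $[z(y),y']$ lies in $M$, so all its labels are in $W_P$. Hence the increasing chains from $x$ to $z(y)$ and from $z(y)$ to $y'$ concatenate to an increasing chain, and $z(y')=z(y)$. Any two elements of $M$ have an upper bound in $M$, because Bruhat order on $W_P$ is directed. So $z(y)$ does not depend on $y$, and both assertions follow.
\end{proof}

Let $a_x(M)$ be the word formed by the labels of the increasing chain from $x$ to $\up(x,M)$. It determines $M$. Order the cosets $M\ge\pi(x)$ by the dictionary order on these words, in which a word precedes its extensions. Write $\triangleleft_x$ for this total order. Its first element is $\pi(x)$.

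Call $M'$ an \defn{$x$-ancestor} of $M$ if $a_x(M')$ is a prefix of $a_x(M)$, possibly the whole word. By Lemma \ref{L:lift}, $\pi$ maps the increasing chain from $x$ to $\up(x,M)$ bijectively onto the set of $x$-ancestors of $M$.

\begin{lemma}\label{L:below}
Suppose $\pi(x)\le M'\le M$. Then either $M'$ is an $x$-ancestor of $M$, or $M\triangleleft_xM'$.
\end{lemma}

\begin{proof}
If $a_x(M)$ is a prefix of $a_x(M')$, then $M\le M'$ and so $M=M'$. We may therefore assume that neither word is a prefix of the other. Put $z'=\up(x,M')$ and $y=\up(z',M)$. Some saturated chain from $x$ to $y$ has a label sequence beginning with $a_x(M')$. The label sequence of the increasing chain from $x$ to $y$ begins with $a_x(M)$. The latter sequence is lexicographically first, so $M\triangleleft_xM'$.
\end{proof}

\begin{lemma}\label{L:above}
Suppose $\pi(x)<M<N$, and put $z=\up(x,M)$. Let $t$ be the last letter of $a_x(M)$ and $t'$ the first letter of $a_z(N)$. Then $N\triangleleft_xM$ if and only if $t'\prec t$.
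\end{lemma}

\begin{proof}
We have $t\ne t'$, since $zt<z<zt'$. If $t\prec t'$, then $a_x(M)a_z(N)$ labels an increasing chain with no label in $W_P$. By Lemma \ref{L:lift} it equals $a_x(N)$, so $M$ is an $x$-ancestor of $N$. Conversely, if $M$ is an $x$-ancestor of $N$, the same lemma shows that the rest of the word $a_x(N)$ is $a_z(N)$, so $t\prec t'$. Now apply Lemma \ref{L:below} to $M<N$.
\end{proof}

\section{A vertex decomposition of $\pi(\Delta([u,w]))$}\label{sec:vd}

Following Provan and Billera \cite{PB}, a pure simplicial complex is \defn{vertex decomposable} if it is a simplex (possibly empty), or if it has a vertex whose link and deletion are vertex decomposable, the deletion having the same dimension as the complex. Links, joins and stellar subdivisions of vertex decomposable complexes are vertex decomposable \cite[\S2]{PB}.

We will delete the vertices of $K_u^w$ in decreasing order for $\triangleleft_u$. Write $K|_V$ for the subcomplex of $K$ induced on a set $V$ of vertices. Together with Lemma \ref{L:reduce}, the following proves part (1) of the main theorem.

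\begin{theorem}\label{T:vd}
Let $u\le w$ with $w\in W^P$. Let $V$ be an initial segment, for $\triangleleft_u$, of the vertex set of $K_u^w$, and suppose $\pi(w)\in V$. Then $K_u^w|_V$ is pure of dimension $\ell(w)-\ell(u)$ and is vertex decomposable.
\end{theorem}

\begin{proof}
We use induction on $d=\ell(w)-\ell(u)$, and for fixed $d$ on $|V|$. Let $M$ be the last element of $V$.

Suppose $M=\pi(w)$. Every vertex is at most $\pi(w)$ in Bruhat order. So by Lemma \ref{L:below}, $V$ is the set of $u$-ancestors of $\pi(w)$. Since $w\in W^P$, we have $\up(u,\pi(w))=w$. Hence $V$ is the bijective image of a saturated chain from $u$ to $w$, and $K_u^w|_V$ is a $d$-simplex. This includes the case $d=0$.

Now suppose $\pi(w)\triangleleft_uM$. Then $\pi(u)<M<\pi(w)$, and $z=\up(u,M)$ satisfies $u<z<w$. Let $\sigma$ be the simplex on the $u$-ancestors of $M$ other than $M$. It has $\ell(z)-\ell(u)$ vertices, all in $V$. Let $V'$ be the set of vertices of $K_z^w$ that lie in $V$.

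By Lemma \ref{L:above}, $V'$ consists of $M$ and those vertices $N$ of $K_z^w$ for which the first letter of $a_z(N)$ precedes the last letter of $a_u(M)$. So $V'$ is an initial segment for $\triangleleft_z$, and it contains $\pi(w)$. By induction on $d$, the complex $K_z^w|_{V'}$ is vertex decomposable and pure of dimension $\ell(w)-\ell(z)$.

We claim that the closed star of $M$ in $K_u^w|_V$ is the join
\begin{equation}\label{E:star}
\sigma * \bigl(K_z^w|_{V'}\bigr).
\end{equation}
Let $F$ be a face of $K_u^w|_V$ containing $M$, and lift it to a chain in $[u,w]$. The lift of $M$ is at least $z$, so the elements of $F$ that are at least $M$ form a face of $K_z^w|_{V'}$. The other elements of $F$ precede $M$ both in Bruhat order and in $\triangleleft_u$. By Lemma \ref{L:below}, they are vertices of $\sigma$. Conversely, the union of the increasing chain from $u$ to $z$ with any chain of $[z,w]$ is a chain of $[u,w]$ through $z$. This proves the claim.

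The join \eqref{E:star} is vertex decomposable and pure of dimension $d$. Hence the link of $M$ is vertex decomposable. The deletion of $M$ is $K_u^w|_{V\setminus\{M\}}$, which is vertex decomposable and pure of dimension $d$ by induction on $|V|$. Finally, $K_u^w|_V$ is the union of the star and the deletion, so it too is pure of dimension $d$.
\end{proof}

In particular we recover the following fact from \cite[\S6]{KLS}. If $w\in W^P$, every facet of $K_u^w$ is the bijective image of a saturated chain from $u$ to $w$.

\section{Subword complexes are links}\label{sec:subword}

Let $Q$ be a word in the simple reflections that contains a reduced word for $u$ as a subword. The facets of the \defn{subword complex} $\Delta(Q,u)$ are the complements of the sets of positions of such subwords \cite{KM}.

\begin{prop}\label{P:link}
Let $e=x_0<x_1<\dots<x_N=w$ be a chain in $W^P$. Suppose that each step either is a cover or is \defn{long}, meaning that $x_{j-1}\lessdot x_{j-1}q_j\lessdot x_j$ for some simple reflection $q_j\in W_P$. Let $Q$ be the word formed by the $q_j$ of the long steps, and suppose that it contains a reduced word for $u\in W_P$.

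Then $F=\{\pi(x_0),\dots,\pi(x_N)\}$ is a face of $K_u^w$, and its link is isomorphic to $\Delta(Q,u)$.
\end{prop}

\begin{proof}
For a long step, the interval $[x_{j-1},x_j]$ of $W$ has two middle elements. One is $x_{j-1}q_j$; call the other $y_j$. Since $W^P$ is graded by length, $y_j\in W^P$. Thus the $\pi(y_j)$ are the only possible vertices of the link of $F$.

Let $J$ be a set of long steps whose letters form a reduced word for $u$. Let $u_j$ be the ordered product of the $q_i$ with $i\in J$ and $i>j$. By the subword property, the elements $x_ju_j$, together with the elements $y_ju_j$ for long steps $j\notin J$, form a saturated chain from $u$ to $w$. So
\[
F_J=F\cup\{\pi(y_j): j\text{ long},\ j\notin J\}
\]
is a facet of $K_u^w$.

Conversely, any facet containing $F$ equals $F_J$ for some set $J$ of long steps, and counting vertices gives $|J|=\ell(u)$. Lift it to a saturated chain from $u$ to $w$. Consider a cover $xa\lessdot x'a'$ of this chain, where $x\ne x'$ lie in $W^P$ and $a,a'\in W_P$. It is obtained by deleting a letter from the concatenation of reduced words for $x'$ and $a'$. The coset changes, so the deleted letter belongs to $x'$. Hence $a=ba'$ for some $b\in W_P$ with $xb\lessdot x'$.

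If $\ell(x')=\ell(x)+1$, then $b=e$. Otherwise $(x,x')=(x_{j-1},x_j)$ with $j\in J$. In that case $xb$ is the middle element of $[x,x']$ outside $W^P$, so $b=q_j$. Multiplying along the chain shows that $u$ is the ordered product of the $q_j$ with $j\in J$. This word is reduced, since $|J|=\ell(u)$.
\end{proof}

\begin{theorem}\label{T:subword}
Every subword complex $\Delta(Q,u)$ is the link of a face of $K_u^w$, for a suitable Coxeter group, parabolic subgroup and $w$. If $Q$ is a word of length $m$ for $S_k$, one can take $(W,W_P)=(S_{k+m},S_k\times S_m)$.
\end{theorem}

\begin{proof}
Let $Q=q_1\cdots q_m$ be a word for a Coxeter group $W'$. Let $W$ be the free product of $W'$ with a group $\{e,r\}$ of order two, and let $W_P=W'$. The elements $x_j=q_1rq_2r\cdots q_jr$ lie in $W^P$ and all steps are long, so Proposition \ref{P:link} applies.

For the second statement, identify $W^P$ with the set of $k$-subsets of $\{1,\dots,k+m\}$. Put
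\[
I_{j,i}=\{j,j+1,\dots,j+k\}\setminus\{j+i\}\qquad(1\le j\le m,\ 0\le i\le k).
\]
We have $I_{j,k}\lessdot I_{j,k-1}\lessdot\dots\lessdot I_{j,0}$ and $I_{j,0}=I_{j+1,k}$. So these sets form a saturated chain starting at $e$. For each $j$, remove the set $I_{j,i}$ for which $q_j=s_i$.

This leaves a step from $x=I_{j,i+1}$ to $x'=I_{j,i-1}$. The permutation $xs_i$ has the values $j+i$ and $j+i-1$ in positions $i$ and $i+1$. It has the value $j+i+1$ in a position after $k$. Exchanging the values $j+i-1$ and $j+i+1$ goes up in Bruhat order and produces $x'$. So the step is long, with letter $s_i$, and Proposition \ref{P:link} applies again.
\end{proof}

\section{Chiriv\`i's degeneration of projected Richardson varieties}\label{sec:chirivi}

\subsection{Lakshmibai--Seshadri paths}
We return to $G/P$ and $L$. For a coset $M$, let $p_M\in R_1$ be the extremal weight vector that is nonzero at the torus fixed point $M$. Its pullback to $G/B$ vanishes on $X^x$ unless $M\le\pi(x)$.

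Let $e_M$ be the standard basis vectors of $\Q^{W/W_P}$. The \defn{degree} of a vector is the sum of its coordinates. Fix a total order on $W/W_P$ that refines the order by length. Order $\Q^{W/W_P}$ lexicographically: $\gamma>0$ if the coefficient of the largest element of $\supp\gamma$ is positive.

For a cover $M\lessdot M'$, the weight $M\lambda-M'\lambda$ is a positive integer multiple of a positive root. This integer is the \defn{bond} of the cover. It has the form $\langle\lambda,\beta^\vee\rangle$ for a root $\beta$. For a maximal chain $C=(M_0\lessdot\dots\lessdot M_N)$ of $W/W_P$, with bonds $b_1,\dots,b_N$, put
\[
\Lambda_C=\Z e_{M_0}+\sum_{j=1}^N\Z\,\frac{e_{M_j}-e_{M_{j-1}}}{b_j}.
\]
The lattices $\Lambda_C$ and $\Lambda_{C'}$ agree on $\Q^{C\cap C'}$ \cite{Ch}. The set
\[
\Gamma=\bigcup_C\bigl(\Lambda_C\cap\Q_{\ge0}^C\bigr)
\]
is the set of \defn{Lakshmibai--Seshadri paths}. Its elements of degree $n$ are the paths of shape $n\lambda$. For a subcomplex $K$ of $\Delta(W/W_P)$, let $\Gamma(K)$ be the set of $\gamma\in\Gamma$ with $\supp\gamma\in K$.

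We use the following two results, both valid in every characteristic.

\begin{theorem}[{\cite{CFL1,CFL2}}]\label{T:CFL}
There is a degree-preserving map $\V$ from the nonzero homogeneous elements of $R$ onto $\Gamma$ with the following properties, where $\V(0)=\infty$.
\begin{enumerate}
\item For $f,g\in R_n$ and $c\in\kk^\times$, we have $\V(cf)=\V(f)$ and $\V(f+g)\ge\min(\V(f),\V(g))$.
\item If $\V(f)=\V(g)\ne\infty$, then $\V(f-cg)>\V(f)$ for some $c\in\kk^\times$.
\item For nonzero $f$ and $g$, we have $\V(fg)\ge\V(f)+\V(g)$. Equality holds if and only if $\supp\V(f)\cup\supp\V(g)$ is a chain.
\item $\V(p_M)=e_M$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 34(ii)]{LL}}]\label{T:LL}
For $n\ge1$, the dimension of $H^0(X_u^w,\pi^*L^{\otimes n})$ is the number of Lakshmibai--Seshadri paths of shape $n\lambda$ whose support lifts to a chain in $[u,w]$. That is, it is the number of elements of degree $n$ in $\Gamma(K_u^w)$.
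\end{theorem}

By (1) and (2) of Theorem \ref{T:CFL}, the dimension of a subspace of $R_n$ is the number of finite values that $\V$ takes on it. Any elements $f_\gamma$ with $\V(f_\gamma)=\gamma$, one for each $\gamma\in\Gamma$, form a basis of $R$. The least index occurring in the expansion of $f$ is $\V(f)$.

The associated graded ring $\gr R$ has a one-dimensional piece for each $\gamma\in\Gamma$. Its Proj is a reduced union of toric varieties, one for each face of $\Delta(W/W_P)$. This is \defn{Chiriv\`i's degeneration} of $G/P$. The limit of a subvariety $Z$ is cut out by $\gr I(Z)$, which is the sum of the pieces indexed by the finite values of $\V$ on $I(Z)$. So part (3) of the main theorem is the following statement.

\begin{theorem}\label{T:values}
Let $Z$ be a union of projected Richardson varieties. The set of values of $\V$ on the nonzero homogeneous elements of $I(Z)$ is $\Gamma\setminus\Gamma(K_Z)$.
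\end{theorem}

As in \cite[\S7]{KLS}, we prove one inclusion and then count dimensions.

\subsection{The valuation attached to a facet}
Let $u\le w$ with $w\in W^P$, and let $F$ be a facet of $K_u^w$. Lift it to a chain $u=x_0\lessdot\dots\lessdot x_d=w$, and put $M_j=\pi(x_j)$. The next construction is the analogue, for Richardson varieties, of the valuations along flags of Schubert varieties in \cite{CFL1}.

\begin{lemma}\label{L:nu}
There is a map $\nu$ from the homogeneous elements of $R$ to $\Q^F\cup\{\infty\}$ such that:
\begin{enumerate}
\item $\nu(fg)=\nu(f)+\nu(g)$, and $\nu$ is zero on $\kk^\times$;
\item $\nu(f+g)\ge\min(\nu(f),\nu(g))$ for $f,g$ of the same degree;
\item $\nu(f)=\infty$ if and only if $f\in I(\Pi_u^w)$;
\item $\nu(p_M)\ge e_M$ for every coset $M$, with equality for $M\in F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Richardson varieties are irreducible and normal (see \cite[Corollary 4.7]{KLS}). So
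\[
X_u^{x_d}\supset X_u^{x_{d-1}}\supset\dots\supset X_u^{x_0}
\]
is a flag of normal varieties, each a prime divisor in the preceding one. Choose a local equation for each divisor at its generic point.

Let $f\in R_n$ have nonzero pullback to $X_u^w$. Let $c_d$ be its order along $X_u^{x_{d-1}}$. Divide by that power of the local equation and restrict, obtaining a nonzero rational section on $X_u^{x_{d-1}}$. Repeat to define $c_{d-1},\dots,c_1$, and put $c_0=n$. With the lexicographic order, $f\mapsto(c_d,\dots,c_0)$ satisfies (1) and (2). Extend it by $\infty$ on $I(\Pi_u^w)$.

If $n>0$, the first nonzero entry of $(c_d,\dots,c_0)$ is positive. Its index is the least $j$ such that $f$ is not identically zero on $X_u^{x_j}$. For $f=p_{M_j}$ this index is $j$. The linear change of coordinates sending the value of $p_{M_j}$ to $e_{M_j}$ is therefore triangular with positive diagonal. It preserves the order, and the index of the first nonzero entry. Let $\nu$ be the result.

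It remains to check (4) for $M\notin F$ with $\nu(p_M)\ne\infty$. Let $j$ be least such that $p_M$ is not identically zero on $X_u^{x_j}$. Then $M\le M_j$, and $M\ne M_j$. The leading term of $\nu(p_M)$ is a positive multiple of $e_{M_j}$, so $\nu(p_M)>e_M$.
\end{proof}

\begin{lemma}\label{L:compare}
We have $\nu(f)\ge\V(f)$ for every homogeneous $f\in R$.
\end{lemma}

\begin{proof}
Let $A$ be the finite set of $\alpha\in\Gamma$ whose coordinates are all less than $1$. For $\alpha\in A$ choose $f_\alpha$ with $\V(f_\alpha)=\alpha$, taking $f_0=1$. Each $\gamma\in\Gamma$ is uniquely $\alpha+\sum n_Me_M$ with $\alpha\in A$ and $n_M\in\Z_{\ge0}$. Put $f_\gamma=f_\alpha\prod p_M^{n_M}$. Then $\V(f_\gamma)=\gamma$ by Theorem \ref{T:CFL}.

Let $\delta$ be the largest of the vectors $\alpha-\nu(f_\alpha)$, over the $\alpha\in A$ with $\nu(f_\alpha)\ne\infty$. Lemma \ref{L:nu} gives $\nu(f_\gamma)\ge\gamma-\delta$ for all $\gamma$. Expanding in this basis, we get
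\[
\nu(f)\ge\V(f)-\delta
\]
for every homogeneous $f$. Apply this to $f=f_\alpha^2$, where $\alpha$ attains $\delta$. We find $2\nu(f_\alpha)\ge2\alpha-\delta$, that is, $2\delta\le\delta$. So $\delta\le0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:values} for irreducible $Z$]
Let $Z=\Pi_u^w$. We first show that the set of values is $\Gamma\setminus\Gamma(K_u^w)$. By Lemma \ref{L:reduce} we may assume $w\in W^P$.

Suppose that $f\in I(Z)$ and that $\gamma=\V(f)$ is supported on a facet $F$ of $K_u^w$. Replacing $f$ by a power, we may assume that $\gamma$ has integer coordinates. By Theorem \ref{T:CFL},
\[
f=c\prod_{M\in F}p_M^{\gamma_M}+g,\qquad c\ne0,\quad \V(g)>\gamma .
\]
Let $\nu$ be attached to $F$. The first summand has $\nu$-value $\gamma$, while $\nu(g)>\gamma$ by Lemma \ref{L:compare}. So $\nu(f)=\gamma\ne\infty$, which contradicts $f\in I(Z)$.

Thus $\V$ omits every element of $\Gamma(K_u^w)$ on $I(Z)$. The number of values omitted in degree $n$ is $\dim\kk[Z]_n$. This space injects into $H^0(X_u^w,\pi^*L^{\otimes n})$. By Theorem \ref{T:LL}, no other value is omitted.

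Every face of $\Delta(W/W_P)$ is the support of an element of $\Gamma$. So what we have just proved shows that $\Pi_{u'}^{w'}\subseteq\Pi_u^w$ implies $K_{u'}^{w'}\subseteq K_u^w$. Hence $K_Z=K_u^w$.
\end{proof}

\subsection{Unions}
The projected Richardson varieties are the closed strata of a stratification \cite[Proposition 3.6]{KLS}. So if $Z'$ and $Z''$ are unions of them, the reduced intersection $Z'\cap Z''$ is another such union. For the empty union we put $K_\emptyset=\{\emptyset\}$ and $I(\emptyset)=R_{>0}$.

\begin{lemma}\label{L:lattice}
We have $K_{Z'\cup Z''}=K_{Z'}\cup K_{Z''}$ and $K_{Z'\cap Z''}=K_{Z'}\cap K_{Z''}$.
\end{lemma}

\begin{proof}
The first equality holds because the $\Pi_u^w$ are irreducible. For the second, it suffices to show that for each nonempty chain $F=\{M_1<\dots<M_r\}$ there is a smallest $\Pi_u^w$ with $F\in K_u^w$.

Multiplication by the longest element of $W$ reverses Bruhat order, so Lemma \ref{L:lift} also provides greatest lifts. Let $y_r$ be the minimal element of $M_r$. For $i<r$, let $y_i$ be the greatest element of $M_i$ below $y_{i+1}$. Then $F\in K_{y_1}^{y_r}$.

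Suppose $F\in K_u^w$, and lift it to $x_1<\dots<x_r$ in $[u,w]$. Then $\Pi_{x_1}^{x_r}\subseteq\Pi_u^w$. If $x_rs<x_r$ for a simple $s\in W_P$, replace every $x_i$ by $\min(x_i,x_is)$. This gives another lift of $F$, and does not change $\Pi_{x_1}^{x_r}$, by Lemma \ref{L:reduce}. After finitely many such steps $x_r=y_r$. Then $x_i\le y_i$ for all $i$, by descending induction. So $\Pi_{y_1}^{y_r}\subseteq\Pi_{x_1}^{x_r}\subseteq\Pi_u^w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:values} in general]
We use induction on $Z$ with respect to inclusion. The empty and irreducible cases are known, so write $Z=Z'\cup Z''$ with $Z'$ and $Z''$ smaller. By induction and Lemma \ref{L:lattice}, $\V$ omits $\Gamma(K_Z)$ on $I(Z)$. Since $I(Z')+I(Z'')\subseteq I(Z'\cap Z'')$, we have
\[
\dim\kk[Z]_n\le\dim\kk[Z']_n+\dim\kk[Z'']_n-\dim\kk[Z'\cap Z'']_n .
\]
By induction and Lemma \ref{L:lattice} again, the right side is the number of elements of degree $n$ in $\Gamma(K_Z)$. So no other value is omitted.
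\end{proof}

\section{Gr\"obner degeneration for arbitrary $G/P$}\label{sec:grobner}

Let $\Sigma_0$ be the fan with maximal cones $\Q_{\ge0}^C$, each carrying the lattice $\Lambda_C$. Its underlying simplicial complex is $\Delta(W/W_P)$. The \defn{multiplicity} of a simplicial cone is the index of the group spanned by its primitive generators in the lattice of its linear span. A fan is \defn{unimodular} if all multiplicities are $1$.

Let $\Sigma_0,\Sigma_1,\dots,\Sigma_r$ be a sequence of fans in which $\Sigma_i$ is the stellar subdivision of $\Sigma_{i-1}$ at a primitive vector $v_i\in\Gamma$, and $\Sigma_r$ is unimodular. Such a sequence exists, by the usual procedure for toric resolution \cite{KKMS}. Namely, choose a cone of largest multiplicity, and subdivide at a primitive lattice point of its half-open fundamental parallelepiped. Every maximal cone containing this point is replaced by cones of smaller multiplicity, so the procedure ends.

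Let $E$ be the set of primitive ray generators of $\Sigma_r$. For a subcomplex $K$ of $\Delta(W/W_P)$, write $\widetilde K$ for its induced subdivision, regarded as a complex on $E$. Let $S=\kk[z_v:v\in E]$, with $\deg z_v=\deg v$. Map $S$ to $R$ by sending $z_v$ to any element of value $v$.

\begin{theorem}\label{T:grobner}
The map $S\to R$ is surjective. There is a term order on $S$ such that, for every union $Z$ of projected Richardson varieties, the initial ideal of the kernel of $S\to\kk[Z]$ is the Stanley--Reisner ideal of $\widetilde K_Z$. For $Z=\Pi_u^w$, the complex $\widetilde K_Z$ is a vertex decomposable ball.
\end{theorem}

\begin{proof}
For a monomial $z^a$ put $\gamma(a)=\sum a_vv$. Call it \defn{good} if its support lies in a cone of $\Sigma_r$. By unimodularity, $a\mapsto\gamma(a)$ is a bijection from the good monomials to $\Gamma$. By Theorem \ref{T:CFL}, the image of $z^a$ has value at least $\gamma(a)$, with equality if $z^a$ is good. So the good monomials map to a basis of $R$.

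Let $h_i$ be the function that is linear on each cone of $\Sigma_i$, equals $1$ at $v_i$, and vanishes on the other rays of $\Sigma_i$. It is zero on the cones of $\Sigma_{i-1}$ not containing $v_i$. On a cone of $\Sigma_{i-1}$ with generators $g_j$ that contains $v_i=\sum c_jg_j$, it is given by
\[
h_i\Bigl(\sum t_jg_j\Bigr)=\min_{c_j>0}\ t_j/c_j .
\]
Put $H_i(a)=\sum a_vh_i(v)$. If the support of $a$ lies in a cone of $\Sigma_{i-1}$, the formula shows that
\begin{equation}\label{E:concave}
H_i(a)\le h_i(\gamma(a)),
\end{equation}
with equality if and only if the support lies in a cone of $\Sigma_i$.

Order monomials first by degree. Within a degree, declare $z^a$ to be larger than $z^b$ if
\[
(\gamma(a),H_1(a),\dots,H_r(a))<(\gamma(b),H_1(b),\dots,H_r(b))
\]
lexicographically, and break ties by any fixed term order. All these quantities are additive in $a$, so this is a term order.

Suppose $z^a$ is not good. Its image in $R$ is a combination of the images of good monomials $z^b$ of the same degree, with $\gamma(b)\ge\gamma(a)$. Those with $\gamma(b)>\gamma(a)$ are smaller than $z^a$. If $\gamma(b)=\gamma(a)$, then $\gamma(a)$ is supported on a chain, so the support of $a$ lies in a cone of $\Sigma_0$. Let $i$ be least such that it lies in no cone of $\Sigma_i$. By \eqref{E:concave}, $H_j(a)=H_j(b)$ for $j<i$, and $H_i(a)<H_i(b)$. So this $z^b$ is also smaller, and $z^a$ lies in the initial ideal.

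Suppose $z^a$ is good, but its support is not a face of $\widetilde K_Z$. Then $\gamma(a)\notin\Gamma(K_Z)$. By Theorem \ref{T:values}, some element of $I(Z)$ has value $\gamma(a)$. Its expansion in good monomials has initial monomial $z^a$.

So the initial ideal contains the Stanley--Reisner ideal of $\widetilde K_Z$. In each degree both quotients have a basis indexed by the elements of $\Gamma(K_Z)$ of that degree, by Theorem \ref{T:values}. Hence the two ideals are equal.

Finally, if $Z=\Pi_u^w$, then $\widetilde K_Z$ is an iterated stellar subdivision of $K_u^w$. It is a ball by \cite{KLS}, and it is vertex decomposable by Theorem \ref{T:vd} and \cite[\S2]{PB}.
\end{proof}

The next proposition completes the proof of part (4).

\begin{prop}\label{P:two}
If all bonds are at most $2$, the sequence of fans can be chosen so that every element of $E$ has degree one. The images of the $z_v$ then form a basis of $H^0(G/P,L)$.
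\end{prop}

\begin{proof}
The covers of bond $1$ cut a maximal chain $C$ into blocks. The multiplicity of the cone $\Q_{\ge0}^C$ is the product of the bonds. This is $2^{m}$, where $m$ is the number of elements of $C$ minus the number of blocks.

Call an edge $\{M,M'\}$ of $\Delta(W/W_P)$ \defn{even} if its midpoint $(e_M+e_{M'})/2$ lies in $\Gamma$. For $M,M'\in C$, this says that they are in the same block. Subdivide at the midpoints of all the even edges, in any order.

Follow a maximal cone inside $\Q_{\ge0}^C$ through this process. Each time it is subdivided, its multiplicity is halved. At the same time it loses one generator $e_M$ and keeps another from the same block. At the end it contains no even edge, so it has exactly one generator $e_M$ from each block. It has therefore been subdivided $m$ times, and has multiplicity $1$.

All the midpoints have degree one. The last claim holds because the good monomials map to a basis of $R$.
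\end{proof}

If $\lambda$ is minuscule, all bonds are $1$ and no subdivision takes place. We then get the initial ideals of \cite[Theorem 7.1]{KLS}.

\begin{Example}
Let $G/P$ be the quadric threefold in $\mathbb P^4$, with $W$ of type $B_2$ and $W_P=\{e,s_2\}$. Then $W/W_P$ is a chain $M_0\lessdot M_1\lessdot M_2\lessdot M_3$ with bonds $1,2,1$. There are five variables: $z_0,\dots,z_3$, and a variable $y$ for the midpoint of the even edge $\{M_1,M_2\}$. The initial ideal of $G/P$ is $(z_1z_2)$.

For $u=s_2$ and $w=s_1s_2s_1$, the ball $K_u^w$ has facets $\{M_0,M_1,M_3\}$ and $\{M_0,M_2,M_3\}$. It does not contain the even edge, so it is not subdivided. The initial ideal of the quadric surface $\Pi_u^w$ is $(y,z_1z_2)$.
\end{Example}

\section{Cohen--Macaulay unions of projected Richardson varieties}\label{sec:depth}

In \cite[\S8]{KLS} the minuscule degeneration is used to transfer the Cohen--Macaulay property from a ball to its variety. Since our initial ideals are squarefree, the transfer works in both directions, by the following theorem of Conca and Varbaro.

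\begin{theorem}[{\cite[Theorem 1.3]{CV}}]\label{T:CV}
Let $J$ be a homogeneous ideal in a positively graded polynomial ring $S$ over a field, with homogeneous maximal ideal $\mathfrak m$. If an initial ideal $J_0$ of $J$ is squarefree, then $H^i_{\mathfrak m}(S/J)$ and $H^i_{\mathfrak m}(S/J_0)$ have the same Hilbert function, for every $i$.
\end{theorem}

\begin{cor}
Let $Z$ be a nonempty union of projected Richardson varieties. Then $\depth\kk[Z]=\depth\SR(K_Z)$, and $\kk[Z]$ is Cohen--Macaulay if and only if $K_Z$ is Cohen--Macaulay over $\kk$. Moreover $H^i(Z,\mathcal O_Z)\cong H^i(K_Z;\kk)$ for all $i$.
\end{cor}

\begin{proof}
By Theorems \ref{T:grobner} and \ref{T:CV}, the local cohomology modules of $\kk[Z]$ and $\SR(\widetilde K_Z)$ have the same Hilbert functions. In particular the two rings have the same depth and dimension. The depth of a Stanley--Reisner ring depends only on the field and the topological space of the complex \cite{Mu}, and so does its dimension. This gives the first two claims.

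By Hochster's formula \cite[Theorem 5.3.8]{BH}, the degree zero part of $H^{i+1}_{\mathfrak m}(\SR(\widetilde K_Z))$ is the reduced cohomology $\widetilde H^i(K_Z;\kk)$. The degree zero part of $H^{i+1}_{\mathfrak m}(\kk[Z])$ is $H^i(Z,\mathcal O_Z)$ for $i>0$, and is $H^0(Z,\mathcal O_Z)/\kk$ for $i=0$. This gives the last claim.
\end{proof}

\end{document}
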